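\documentclass[pra,aps,amsmath,amssymb,twocolumn,nofootinbib]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pen}{\openone}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\hw}{\widetilde{H}}
\newcommand{\geqr}{\Gamma^{\mathrm{eq}}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Uncertainty and certainty relations for successive projective measurements in arbitrary dimension: sharp purity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ successive projective measurements, possibly degenerate, on a finite-dimensional system prepared with a given purity. Uncertainties are quantified by Tsallis entropies. For two qubit measurements, the least total entropy is known to occur at states commuting with the first observable, and the absolute maximum is known to be reachable at every purity. We show that the first property holds in general, whereas the second one holds only below a threshold. If each measurement has projectors of equal rank, the maximum is reachable at all purities up to $8/(9\sqrt{2N-2}+9)$. For arbitrary ranks and rank-weighted entropies, it is reachable up to $8/(9N)$. Neither value depends on the dimension or on the entropic order. Both are asymptotically optimal in $N$, including the constant. The main tool is a spectral counterpart of the Barvinok--Pataki rank bound. Relations for conditional entropies are also given.
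\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Entropic uncertainty relations usually compare measurements made on separate copies of one state \cite{maass,cbtw17}. In a protocol, however, each measurement tends to act on what the preceding one has left. Two scenarios of such successive measurements are customary. In the first one, the earlier outcomes are discarded. In the second one, the later statistics is conditioned on them.

Srinivas \cite{srin03} found the optimal state-independent lower bound for Shannon entropies of successive measurements; see also Ref. \cite{bfs14}. Later works treated R\'enyi entropies of a qubit \cite{zzy15}, generalized measurements \cite{bs16}, and conjugate observables \cite{rast16}. Our starting point is the paper of Rastegin \cite{rast15}. For two measurements of a qubit of fixed purity, he obtained the exact range of the sum of Tsallis entropies. The minimum occurs when the state commutes with the first observable. The maximum is $2\ln_\alpha(2)$, whatever the purity.

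Upper bounds on entropies are called certainty relations \cite{sr95}. Apart from Ref. \cite{rast15}, they have mostly been studied for separate copies. Any two bases admit a pure state unbiased to both \cite{kjr14,iw15}, and adding white noise to it gives such a state of any purity \cite{kljr14}. For three or more bases, pure states can obey nontrivial certainty relations \cite{prcpz15}. Lower bounds sensitive to mixedness in that setting are given in Refs. \cite{kljr14,prkz18,rs24}.

In this paper, we extend both halves of the result of Ref. \cite{rast15} to any dimension, any number of measurements and any degeneracies. The lower bound follows from majorization by a short argument. The upper bound is our main subject. With degenerate observables, a pure state may be unable to make even two successive outcomes uniformly distributed. We therefore ask how pure a state with uniform outcomes can always be chosen. The general tool available for this question is the rank bound of Barvinok and Pataki \cite{barv95,pataki98}. For $n$ linear conditions, it guarantees the purity $(n+1)^{-1/2}$. Since $n$ is of order $Nd$ here, this guarantee vanishes as the dimension $d$ grows. We replace it by $8d/[9(d+n)]$ and determine the resulting thresholds with their exact leading constants.

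The paper is organized as follows. Section \ref{sec2} collects notation and standard facts. In Sec. \ref{sec3}, we describe the measurements and prove the spectral bound. The first-scenario relations are derived in Sec. \ref{sec4}, and their optimality is proved in Sec. \ref{sec5}. Section \ref{sec6} deals with the second scenario, and Sec. \ref{sec7} concludes.

\section{Preliminaries}\label{sec2}

For $\alpha>0$, we put
\begin{equation}
\eta_\alpha(\xi)=\frac{\xi^\alpha-\xi}{1-\alpha}\,,\qquad
\ln_\alpha(\xi)=\frac{\xi^{1-\alpha}-1}{1-\alpha}\,,
\end{equation}
with the usual limits at $\alpha=1$. The Tsallis entropy \cite{tsallis} of a distribution $p$ is $H_\alpha(p)=\sum_z\eta_\alpha\bigl(p(z)\bigr)$. The function $\eta_\alpha$ is strictly concave. Hence $H_\alpha(p)\le\ln_\alpha(k)$ for $k$ outcomes, with equality only for the uniform distribution.

The space $\clh$ has dimension $d$. A density matrix $\rho$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and purity $\Tr(\rho^2)$. By $\|\cdot\|_\infty$, we mean the operator norm. We will use the theorems of Schur, Horn and Birkhoff in the following form \cite{moa11}. The possible diagonals of Hermitian matrices with spectrum $\lambda$ are exactly the convex combinations of permutations of $\lambda$. For such a combination $p$, we write $p\prec\lambda$.

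It will be convenient to measure mixedness by
\begin{equation}
G(\rho)=\sum_{j=1}^{d}(j-1)\lambda_j\,. \label{gdef}
\end{equation}
This is Massey's guessing entropy \cite{massey} of the spectrum, minus one. It controls the purity through
\begin{equation}
\Tr(\rho^2)\ge\frac{8}{9\bigl(2G(\rho)+1\bigr)}\,, \label{gpur}
\end{equation}
which is the order-two case of an inequality of Rioul \cite{rioul}. For completeness, let $f(u)=\lambda_j$ on $[j-1,j)$, let $f(u)=0$ for $u\ge d$, and put $L=3(G+1/2)$. The density $f$ has the mean $L/3$. By the Cauchy--Schwarz inequality,
\[
\frac{2L}{3}\le\int_0^L(L-u)f(u)\,du\le\sqrt{\frac{L^3}{3}\,\Tr(\rho^2)}\,,
\]
and Eq. (\ref{gpur}) follows.

Given an orthogonal decomposition of $\clh$ into blocks, the associated pinching deletes all off-diagonal blocks of an operator. Suppose that the blocks have sizes $n_a$ and that the pinching maps $\rho$ to $\pen/d$. Positivity then forces each block $\rho_{aa'}$ to have norm at most $1/d$. Its rank is at most $\min(n_a,n_{a'})$, so that
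\begin{equation}
\Tr(\rho^2)\le\frac{1}{d^2}\sum_{a,a'}\min(n_a,n_{a'})\,. \label{blpur}
\end{equation}

\section{On successive projective measurements in finite dimensions}\label{sec3}

The observables $Z_1,\dots,Z_N$ are measured in this order, with the L\"uders rule for the state change. The observable $Z_\ell$ has $k_\ell$ spectral projectors $P^{(\ell)}_z$ of ranks $d^{(\ell)}_z$. Its pinching is
\begin{equation}
\cle_\ell(A)=\sum_zP^{(\ell)}_zAP^{(\ell)}_z\,.
\end{equation}
In the first scenario, we set $\rho_0=\rho$ and $\rho_\ell=\cle_\ell(\rho_{\ell-1})$. The outcome probabilities are $p_\ell(z)=\Tr\bigl(P^{(\ell)}_z\rho_{\ell-1}\bigr)$. We study the sums
\begin{align}
S_\alpha(\rho)&=\sum_{\ell=1}^NH_\alpha(p_\ell)\,,\\
\widehat S_\alpha(\rho)&=\sum_{\ell=1}^N\sum_z d^{(\ell)}_z\,
\eta_\alpha\!\left(\frac{p_\ell(z)}{d^{(\ell)}_z}\right).
\end{align}
The second sum takes the size of each eigenspace into account, as observational entropy does \cite{sda19}. For non-degenerate observables the two sums coincide, and for $d=N=2$ they give the quantity of Ref. \cite{rast15}.

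We say that the sequence has \emph{equal ranks} if $d^{(\ell)}_z=t_\ell$ for all $z$, where $t_\ell$ may depend on $\ell$. Pauli strings and non-degenerate measurements of subsystems are examples. Strict concavity gives
\begin{align}
\widehat S_\alpha(\rho)&\le N\ln_\alpha(d)&&\text{for any ranks},\label{max1}\\
S_\alpha(\rho)&\le\sum_{\ell=1}^N\ln_\alpha(k_\ell)&&\text{for equal ranks}.\label{max2}
\end{align}
In both cases and for each $\alpha>0$, equality holds if and only if $p_\ell(z)=d^{(\ell)}_z/d$ for all $\ell$ and $z$. Such states will be called \emph{balanced}.

Balanced states form a compact convex set containing $\pen/d$. Their purities thus fill an interval $[1/d,\Gamma]$, where $\Gamma$ depends on the sequence. The bounds (\ref{max1}) and (\ref{max2}) are attained at every purity in this interval. At any larger purity, compactness implies that a strictly stronger certainty relation holds. We define
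\begin{equation}
\Gamma_N=\inf\Gamma\,,\qquad \geqr_N=\inf_{\text{equal ranks}}\Gamma\,,
\end{equation}
where the infima run over all dimensions and all sequences of length $N$ of the stated kind.

The next statement is the basis of our estimates. Note that the conditions imposed by the projectors $P_z$ do not enter the bound.

\begin{prop}\label{pr1}
Let $\{P_z\}$ be a projective measurement, and let $A_1,\dots,A_n$ be Hermitian operators commuting with every $P_z$. For each density matrix $\omega$, there is a density matrix $\rho$ such that $\Tr(P_z\rho)=\Tr(P_z\omega)$ for all $z$, $\Tr(A_i\rho)=\Tr(A_i\omega)$ for all $i$, and
\begin{equation}
G(\rho)\le\lfloor n/2\rfloor\,\|\omega\|_\infty\,. \label{gbound}
\end{equation}
For $\omega=\pen/d$, this state satisfies
\begin{equation}
\Tr(\rho^2)\ge\frac{8}{9}\,\frac{d}{d+n}\,. \label{pbound}
\end{equation}
\end{prop}

{\bf Proof.} Put $w_z=\Tr(P_z\omega)$. By discarding eigenspaces, we may assume that all $w_z>0$. For a tuple $\Psi=(\psi_0,\dots,\psi_n)$ of vectors in $\clh$, define
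\begin{gather*}
\rho_\Psi=\sum_{j=0}^n|\psi_j\rangle\langle\psi_j|\,,\qquad
E(\Psi)=\sum_{j=0}^nj\,\|\psi_j\|^2\,,\\
y_i(\Psi)=\Tr\bigl(A_i(\rho_\Psi-\omega)\bigr)\,.
\end{gather*}
The conditions $\Tr(P_z\rho_\Psi)=w_z$ define a product of spheres. Fix $\kappa>0$, and let $\Psi$ minimize $E+\frac{\kappa}{2}\sum_iy_i^2$ on this compact manifold. With the Lagrange multipliers $\mu_z$, put
\[
B=\sum_z\mu_zP_z-\kappa\sum_iy_i(\Psi)A_i\,.
\]
The first-order condition reads
\begin{equation}
B\psi_j=j\psi_j\qquad(j=0,\dots,n)\,. \label{first}
\end{equation}
A tuple $\Phi=(\phi_0,\dots,\phi_n)$ is tangent if $\mathrm{Re}\sum_j\langle\psi_j|P_z|\phi_j\rangle=0$ for all $z$. For tangent tuples, the second-order condition is
\begin{equation}
\sum_j\langle\phi_j|(j\pen-B)|\phi_j\rangle+2\kappa\sum_ia_i(\Phi)^2\ge0\,, \label{second}
\end{equation}
where $a_i(\Phi)=\mathrm{Re}\sum_j\langle\psi_j|A_i|\phi_j\rangle$.

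Let $\nu_j$ be the number of eigenvalues of $B$ strictly larger than $j$, counted with multiplicity. Consider the tuples in which each $\phi_j$ lies in the span of the corresponding $\nu_j$ eigenvectors. They form a real space of dimension $2\sum_j\nu_j$. As $B$ commutes with $P_z$, Eq. (\ref{first}) gives $BP_z\psi_j=jP_z\psi_j$. Hence $P_z\psi_j$ is orthogonal to $\phi_j$, and all these tuples are tangent.

The first sum in Eq. (\ref{second}) is negative for every nonzero tuple of this space. Therefore, the real-linear map $\Phi\mapsto(a_1,\dots,a_n)$ is injective on it, and
\begin{equation}
\sum_{j=0}^n\nu_j\le\lfloor n/2\rfloor\,. \label{count}
\end{equation}
The numbers $\nu_j$ do not increase, so Eq. (\ref{count}) forces $\nu_n=0$. Each eigenvalue $\beta>0$ is thus counted $\lceil\beta\rceil$ times in the sum. Consequently, the positive part of $B$ obeys $\Tr(B_+)\le\lfloor n/2\rfloor$.

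By Eq. (\ref{first}), we have $E=\Tr(B\rho_\Psi)=\Tr(B\omega)-\kappa\sum_iy_i^2$. It follows that
\begin{equation}
E+\kappa\sum_iy_i^2=\Tr(B\omega)\le\lfloor n/2\rfloor\,\|\omega\|_\infty\,.
\end{equation}
Let $\kappa\to\infty$ and pass to a convergent subsequence of minimizers. The limit $\Psi$ has all $y_i=0$ and $E\le\lfloor n/2\rfloor\|\omega\|_\infty$. We take $\rho=\rho_\Psi$.

The operator $\sum_{j<r}|\psi_j\rangle\langle\psi_j|$ is bounded above by $\rho$ and has rank at most $r$. Its trace is therefore at most $\lambda_1+\dots+\lambda_r$, so that $\sum_{j>r}\lambda_j\le\sum_{j\ge r}\|\psi_j\|^2$. Summing over $r\ge1$ gives $G(\rho)\le E$, which proves Eq. (\ref{gbound}). Combining it with Eq. (\ref{gpur}) yields Eq. (\ref{pbound}). $\square$

The factorization of $\rho$ used here is due to Burer and Monteiro \cite{bm03}. Counting directions in the second-order condition is familiar from the analysis of their method \cite{mmmo17,bvb20}. Our addition is the graded cost $E$, which turns this count into a bound on the whole spectrum. The constant $8/9$ cannot be increased, as we show in Sec. \ref{sec5}.

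Proposition \ref{pr1} also applies to measurements on separate copies. Take the trivial measurement $\{\pen\}$ and $n=L(d-1)$. Then any $L$ bases admit a state that is exactly unbiased to all of them and has purity at least $8/[9(L+1)]$.

\section{First-scenario relations in arbitrary dimension}\label{sec4}

We begin with the lower bound. If $Z_1$ is non-degenerate, $p_1$ determines $\rho_1$. In this case, we write $p_\ell=M_\ell\,p_1$ with the stochastic matrices
\[
M_\ell(x|z)=\Tr\Bigl(P^{(\ell)}_x\,\cle_{\ell-1}\circ\dots\circ\cle_1\bigl(P^{(1)}_z\bigr)\Bigr)\,.
\]

\begin{prop}\label{pr2}
Let $\alpha>0$. Among the states with a given spectrum $\lambda$, each of $S_\alpha$ and $\widehat S_\alpha$ attains its minimum at a state commuting with $Z_1$. If $Z_1$ is non-degenerate, every minimizer commutes with $Z_1$, and
\begin{equation}
\min S_\alpha=H_\alpha(\lambda)+\min_\pi\sum_{\ell=2}^NH_\alpha(M_\ell\,\pi\lambda)\,, \label{minr}
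\end{equation}
where $\pi$ runs over permutations.
\end{prop}

{\bf Proof.} Choose an orthonormal basis that diagonalizes both $Z_1$ and $\rho_1$. In this basis, $\rho$ and $\rho_1$ have the same diagonal. Hence $\rho_1$ is a convex combination of the diagonal states $\sigma_\pi$ with entries $\pi\lambda$. Both sums are concave and take the same value at $\rho$ and at $\rho_1$. So some $\sigma_\pi$ is at least as good as $\rho$. This proves the first claim and Eq. (\ref{minr}).

For non-degenerate $Z_1$, the term with $\ell=1$ is strictly concave in $\rho_1$. A minimizer must then have $\rho_1=\sigma_\pi$ for some $\pi$. Thus $\Tr\bigl[(\rho-\rho_1)^2\bigr]=\Tr(\rho^2)-\Tr(\rho_1^2)=0$. $\square$

The minimum at fixed purity is obtained by a further minimization over spectra of that purity. For $d=N=2$, the purity fixes the spectrum and the two permutations give equal values. Equation (\ref{minr}) then becomes the lower bound of Ref. \cite{rast15}. For pure states and $\alpha=1$, the argument is that of Srinivas \cite{srin03}.

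We now turn to certainty relations.

\begin{prop}\label{pr3}
For every dimension and every $N\ge2$, we have
\begin{equation}
\Gamma_N\ge\frac{8}{9N}\,,\qquad
\geqr_N\ge\frac{8}{9\sqrt{2N-2}+9}\,. \label{low}
\end{equation}
That is, for all $\alpha>0$ the bounds (\ref{max1}) and (\ref{max2}) are attained at every admissible purity up to these respective values. Moreover, $\Gamma_2\ge11/24$.
\end{prop}

{\bf Proof.} Pinchings are self-adjoint with respect to the trace. For $\ell\ge2$, we therefore have $p_\ell(x)=\Tr(A\rho)$ with
\[
A=\cle_1\circ\dots\circ\cle_{\ell-1}\bigl(P^{(\ell)}_x\bigr)\,.
\]
This operator commutes with all $P^{(1)}_z$. We apply Proposition \ref{pr1} with $P_z=P^{(1)}_z$ and $\omega=\pen/d$, omitting one outcome of each later measurement. Then $n\le(N-1)d$, and Eq. (\ref{pbound}) gives the first bound.

For $N=2$, we get $G(\rho)\le1/2$. Hence
\[
7\lambda_1+4\lambda_2+\lambda_3\ge7-3G(\rho)\ge11/2\,,
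\]
and the Cauchy--Schwarz inequality gives $\Tr(\rho^2)\ge(11/2)^2/66=11/24$.

Assume now equal ranks. Put $s_1=0$ and $s_\ell=\sum_{i=2}^\ell1/t_i$. The conditions used above number at most $ds_N$. Alternatively, for any $\ell\ge2$ we may balance the first $\ell-1$ measurements and require $\rho_\ell=\pen/d$. This balances all the remaining measurements.

The Hermitian operators commuting with $Z_\ell$ form a real space of dimension $dt_\ell$. The last requirement thus consists of $dt_\ell$ conditions, whose operators again lie in the range of $\cle_1$. Choosing the best option, we have $n\le\theta d$, where
\begin{equation}
\theta=\min\Bigl\{s_N,\ \min_{2\le\ell\le N}(s_{\ell-1}+t_\ell)\Bigr\}\,.
\end{equation}
Let $\xi_\ell=\max(\theta-s_\ell,0)$. Then $\xi_1=\theta$, $\xi_N=0$, $\xi_{\ell-1}\le t_\ell$, and $0\le\xi_{\ell-1}-\xi_\ell\le1/t_\ell$. Therefore,
\[
\xi_{\ell-1}^2-\xi_\ell^2\le2\xi_{\ell-1}/t_\ell\le2\,.
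\]
Summation gives $\theta^2\le2(N-1)$, and Eq. (\ref{pbound}) completes the proof. $\square$

If $Z_1$ is non-degenerate, an equal superposition of its eigenvectors gives $\rho_1=\pen/d$. Then $\Gamma=1$, which contains the upper bound of Ref. \cite{rast15}. Degeneracy changes this already for two measurements.

Take $\clh=\mathbb{C}^2\oplus\mathbb{C}e_3\oplus\mathbb{C}e_4$, with these summands as the eigenspaces of $Z_1$. Let the eigenbasis of $Z_2$ be a Naimark extension of the tetrahedral four-outcome measurement on $\mathbb{C}^2$. For a balanced state, $\rho_1-\pen/4$ is supported on $\mathbb{C}^2$. It then vanishes, since the tetrahedral measurement is informationally complete. Equation (\ref{blpur}) gives $\Gamma_2\le5/8$.

To get equal ranks, adjoin two eigenvectors $e_5$ and $e_6$ of $Z_2$. Let $Z_1$ have the eigenspaces $\mathbb{C}^2$, $\mathrm{span}(e_3,e_5)$ and $\mathrm{span}(e_4,e_6)$. Balance now fixes the populations of $e_5$ and $e_6$, then those of $e_3$ and $e_4$, and finally the block on $\mathbb{C}^2$. Equation (\ref{blpur}) gives $\geqr_2\le13/18$.

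\section{Optimality of the purity thresholds}\label{sec5}

\begin{prop}\label{pr4}
The thresholds satisfy
\begin{align}
\Gamma_N&\le\frac{8}{9N-22}&&(N\ge3)\,,\label{up1}\\
\geqr_N&\le\frac{8}{9\sqrt{2N}-30}&&(N\ge6)\,.\label{up2}
\end{align}
Together with Eq. (\ref{low}), this gives
\begin{equation}
\lim_{N\to\infty}N\,\Gamma_N=\lim_{N\to\infty}\sqrt{2N}\,\geqr_N=\frac89\,.
\end{equation}
\end{prop}

Both constructions use a \emph{staircase} decomposition of $\clh$. It has $b$ blocks of each size $1,2,\dots,R$, so that $d=bR(R+1)/2$. Its block-diagonal Hermitian operators form a real space $\cla_R$ with
\begin{equation}
\dim\cla_R=d\,(2R+1)/3\,.
\end{equation}
If the staircase pinching maps $\rho$ to $\pen/d$, then Eq. (\ref{blpur}) gives
\begin{equation}
\Tr(\rho^2)\le\frac{2(2R+1)}{3R(R+1)}\le\frac{4}{3R+1}\,. \label{stair}
\end{equation}
When the $A_i$ form a basis of $\cla_R$, the right-hand side of Eq. (\ref{pbound}) equals $4/(3R+6)$. Letting $R\to\infty$ shows that the constant in Eq. (\ref{pbound}) is optimal.

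We must now impose these conditions by few successive measurements, although each of them erases part of the state. For a real space $W_1$ of Hermitian operators, define recursively
\begin{align*}
W^0_{\ell-1}&=\bigl\{A\in W_{\ell-1}:\Tr\bigl(P^{(\ell)}_xA\bigr)=0\ \text{for all }x\bigr\}\,,\\
W_\ell&=\cle_\ell\bigl(W^0_{\ell-1}\bigr)\,.
\end{align*}
We say that $Z_2,\dots,Z_N$ \emph{detect} $W_1$ if each $\cle_\ell$ is injective on $W_{\ell-1}$ and $W_N=\{0\}$.

Suppose that this holds and that $\Delta\in W_1$ contributes nothing to the outcome probabilities of $Z_2,\dots,Z_N$. Its successive images then lie in $W_2,\dots,W_N$. The last image is zero, so $\Delta=0$ by injectivity.

{\bf Proof of Eq. (\ref{up1}).} Let $R=\lfloor(3N-7)/2\rfloor$, and let the eigenspaces of $Z_1$ be the staircase blocks. Let $W_1\subset\cla_R$ consist of the operators with traceless blocks. Since $2R+1\le3(N-2)$,
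\begin{equation}
\dim W_1\le(N-2)d-bR\,. \label{dimw}
\end{equation}
For a balanced state, $\rho_1-\pen/d\in W_1$. It suffices to detect $W_1$, because Eq. (\ref{stair}) then applies and $3R+1\ge(9N-22)/2$.

Put $q=\lceil\sqrt{bR}\,\rceil$ and $D=Rq$. For large $b$, we have $D<d$ and $(N-2)D\le bR$. To each of the $bR$ blocks, assign a vector $u_a\in\mathbb{C}^q$ so that the operators $|u_a\rangle\langle u_a|$ are linearly independent. Define $V:\clh\to\mathbb{C}^R\otimes\mathbb{C}^q$ by sending the $i$th basis vector of block $a$ to $e_i\otimes u_a$. For $A=\bigoplus_aA_a$, we have
\[
VAV^\dagger=\sum_aA_a\otimes|u_a\rangle\langle u_a|\,,
\]
where each $A_a$ is padded with zeros. This map is injective on $\cla_R$.

Hence the compression to a $D$-dimensional subspace containing $(\ker V)^\perp$ is also injective on $\cla_R$. Let $Z_2$ have this subspace as one eigenspace, with all other eigenspaces one-dimensional. Then $\cle_2$ is injective on $W_1$, and $W_2$ is supported on a subspace of dimension $D$.

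Suppose that $W_{\ell-1}$ is supported on a subspace $\clf$ of dimension $D$. The functionals $A\mapsto\langle v|A|v\rangle$ with $v\in\clf$ span the dual of $W_{\ell-1}$. Choose $v_1,\dots,v_{d-D}\in\clf$ whose functionals have rank $\min(\dim W_{\ell-1},d-D)$. Scale them so that $C=\pen_\clf-\sum_i|v_i\rangle\langle v_i|$ is positive definite. The isometry
\[
\clf\ni\psi\mapsto C^{1/2}\psi\oplus\bigl(\langle v_i|\psi\rangle\bigr)_i\in\clf\oplus\mathbb{C}^{d-D}
\]
extends to a unitary map from $\clh$ onto $\clf\oplus\mathbb{C}^{d-D}$. As the eigenspaces of $Z_\ell$, take the preimages of $\clf$ and of the $d-D$ coordinate axes.

The large block of $\cle_\ell(A)$ is $C^{1/2}AC^{1/2}$, so $\cle_\ell$ is injective on $W_{\ell-1}$. The space $W_\ell$ is supported on the new large eigenspace, and
\[
\dim W_\ell\le\max\{\dim W_{\ell-1}-(d-D),\,0\}\,.
\]
There are $N-2$ steps of this kind. Equation (\ref{dimw}) and the choice of $b$ give $W_N=\{0\}$. $\square$

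For equal ranks, we cannot keep one exceptional eigenspace. We use measurements in generic position instead.

\begin{lemma}\label{lem1}
Fix an integer $T\ge1$ and put $c=16T^3+1$. Let $d>256T^5$, and let $t\le T$ divide $d$. Let $W$ be a real space of Hermitian operators, all block diagonal in one decomposition with blocks of size at most $T$. If $\dim W<dt-c$, there is a projective measurement with all ranks equal to $t$ such that:

(i) its pinching is injective on $W$;

(ii) the operators in $W$ orthogonal to all its projectors form a space of dimension at most $\max(\dim W-d/t,0)+c$.
\end{lemma}

{\bf Proof.} Let $\cla\supset W$ consist of all Hermitian operators that are block diagonal in the given decomposition. Fix a measurement $\{Q_x\}$ with ranks $t$. Let $\clb$ be its space of block-diagonal Hermitian operators, and let $\mathcal{C}$ be the real span of the $Q_x$. Their dimensions are $dt$ and $d/t$. We show that $\{UQ_xU^\dagger\}$ works for almost every unitary $U$.

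For $Y=\clb$ or $Y=\mathcal{C}$, consider the bilinear form $\Tr(AUBU^\dagger)$ on $W\times Y$. Its kernels $K\subset W$ and $K'\subset Y$ satisfy
\begin{equation}
\dim K-\dim K'=\dim W-\dim Y\,. \label{index}
\end{equation}
For $Y=\clb$, the space $K$ is the kernel in (i). For $Y=\mathcal{C}$, it is the space in (ii).

\emph{Step 1: the two kernels commute.} The minors of the form are real analytic on the connected group $\mathrm{U}(d)$. So its rank is maximal for almost every $U$. We use the standard perturbation argument for matrices of maximal rank.

Suppose that $A\in K$ and $B\in K'$ have $[A,UBU^\dagger]\ne0$. For a suitable Hermitian $J$, replacing $U$ by $e^{isJ}U$ changes $\Tr(AUBU^\dagger)$ at first order in $s$. Border a largest nonzero minor with the row $A$ and the column $B$. All the new entries vanish at $s=0$, so the bordered determinant has a nonzero term linear in $s$. This contradicts maximality. Hence $[A,UBU^\dagger]=0$ for all $A\in K$ and $B\in K'$.

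\emph{Step 2: large projectors do not commute.} We claim that, for almost every $U$, no projectors $P\in\cla$ and $Q\in\clb$ with ranks $u,v\in(8T,d/2]$ obey $[P,UQU^\dagger]=0$. The pairs $(P,Q)$ of given ranks form finitely many products of Grassmannians, each of real dimension at most $2T(u+v)$.

Fix such a pair. If $P$ and $UQU^\dagger$ commute and their ranges meet in dimension $r$, then $UQU^\dagger$ lies in a product of two Grassmannians. The unitaries with this property have real codimension
\begin{align*}
&2v(d-v)-2r(u-r)-2(v-r)(d-u-v+r)\\
&\qquad=2r(d-u-v+r)+2(u-r)(v-r)\,.
\end{align*}
By symmetry, assume that $u\le v$. If $r\le u/2$, the last term is at least $uv/2$. If $r>u/2$, then $d-u-v+r\ge v/2$, and the other term is at least $uv/2$.

Since $u,v>8T$, we have $uv/2>2T(u+v)$. The triples $(P,Q,U)$ in question thus form a semialgebraic set of dimension less than $d^2$. Its projection to $\mathrm{U}(d)$ has measure zero.

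\emph{Step 3: one kernel is small.} Call an element of $\cla$ or $\clb$ \emph{thin} if it is a multiple of $\pen$ plus an operator supported on at most $16T$ blocks. In each of these spaces, the thin elements form a finite union of subspaces of dimension at most $c$.

An element without spectral projectors of rank in $(8T,d/2]$ is thin. Indeed, add its eigenprojectors one at a time. The first partial sum of rank above $8T$ has rank at least $d-8T$. So one eigenvalue has multiplicity at least $d-16T$. After subtracting it, we are left with an operator of rank at most $16T$, which occupies at most $16T$ blocks.

By Steps 1 and 2, the spaces $K$ and $K'$ cannot both contain a non-thin element. A real vector space covered by finitely many subspaces lies in one of them. Therefore, one of $K$ and $K'$ consists of thin elements and has dimension at most $c$.

For $Y=\mathcal{C}$, Eq. (\ref{index}) now gives (ii). For $Y=\clb$, it gives $\dim K'>c$, so all elements of $K$ are thin.

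\emph{Step 4: no thin element is erased.} It remains to show that the pinching is almost surely injective on each of the finitely many thin subspaces of $\cla$. By analyticity, one suitable $U$ for each subspace is enough.

The elements of such a subspace have the form $s\pen+A$, with $A$ supported on a fixed subspace $\clf$ of dimension at most $16T^2$. Take an informationally complete measurement $\{|v_i\rangle\langle v_i|\}$ on $\clf$ with at most $256T^4$ outcomes. Since $d/t>256T^4$, we can choose unit vectors $f_i$ in the ranges of distinct $Q_x$ and leave one $Q_x$ unused.

Let $U^\dagger$ extend the isometry $\psi\mapsto\sum_i\langle v_i|\psi\rangle f_i$. Suppose that the pinching annihilates $s\pen+A$. The unused block gives $s=0$. The other blocks give $\langle v_i|A|v_i\rangle=0$ for all $i$, whence $A=0$. $\square$

{\bf Proof of Eq. (\ref{up2}).} Let $m\ge2$ be the largest integer with $m(m+3)/2\le N$. Put $R=\lfloor(3m-2)/2\rfloor$ and $T=\max(R,m)$. Let $b$ be a sufficiently large multiple of $m!$, and take $W_1=\cla_R$. Then
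\[
\dim W_1\le d\,(m-1/3)<dm-c\,.
\]

For $t=m,m-1,\dots,2$ in turn, apply Lemma \ref{lem1} $t+1$ times with the rank $t$. Each $W_\ell$ is block diagonal with blocks of size at most $T$, and the dimensions never increase. If the stage $t$ starts below the dimension $dt-c$, the lemma applies throughout that stage. The stage then ends with a dimension at most
\[
dt-(t+1)\frac{d}{t}+(t+1)c<d(t-1)-c\,,
\]
provided that $d$ is large.

Finally, apply the lemma once with $t=1$. A rank-one pinching is determined by the outcome probabilities, so (i) gives $W_\ell=\{0\}$ at this step. We have detected $\cla_R$ with
\[
1+\sum_{t=2}^m(t+1)=\frac{m(m+3)}{2}-1
\]
equal-rank measurements.

We still need a first measurement of equal ranks. Take the direct sum of $R$ copies of $\clh$. In each copy, label the staircase blocks by $(i,s)$, where $i$ is the size and $s=1,\dots,b$. Assign the block $(i,s)$ of the $r$th copy to the outcome $(i+r\bmod R,\,s)$ of $Z_1$. Every outcome receives one block of each size and has the rank $R(R+1)/2$.

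The later measurements act in each copy as constructed above, with different outcomes in different copies. They also have equal ranks. For a balanced state, the diagonal block of $\rho_1-\pen/(Rd)$ in any copy belongs to $\cla_R$. It contributes nothing to the later probabilities, so it is zero. Equation (\ref{stair}), with $bR$ blocks of each size, now gives
\[
\Gamma\le\frac{4}{3R+1}\le\frac{8}{9m-7}\,.
\]
Appending further equal-rank measurements can only decrease $\Gamma$. Lastly, $(m+1)(m+4)>2N$ implies $m>\sqrt{2N}-5/2$, and Eq. (\ref{up2}) follows. $\square$

\section{Bounds for the second scenario}\label{sec6}

Let $Z$ and $X$ have the projectors $P_z$ and $Q_x$. When the first outcome is retained, the joint distribution is $p(z,x)=\Tr(P_zQ_xP_z\rho)$. Denote by $h_z$ the Tsallis entropy of the conditional distribution $p(x|z)$. As in Ref. \cite{rast15}, we use the two conditional entropies \cite{sf06}
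\begin{align}
H_\alpha(X|Z)&=\sum_zp(z)^\alpha h_z\,,\\
\hw_\alpha(X|Z)&=\sum_zp(z)\,h_z\,.
\end{align}
For non-degenerate $Z$, the numbers $h_z$ do not depend on the state. We order them as $h_1\ge\dots\ge h_d$.

\begin{prop}\label{pr5}
(a) Let $Z$ be non-degenerate, and let $\rho$ have the spectrum $\lambda$. Then
\begin{gather}
\sum_j\lambda_jh_{d+1-j}\le\hw_\alpha(X|Z)\le\sum_j\lambda_jh_j\,,\label{c1}\\
H_\alpha(X|Z)\ge\sum_j\lambda_j^\alpha h_{d+1-j}\qquad(\alpha<1)\,,\label{c2}\\
H_\alpha(X|Z)\le\sum_j\lambda_j^\alpha h_j\qquad(\alpha>1)\,.\label{c3}
\end{gather}
Each bound is attained at a state commuting with $Z$.

Suppose also that $h_d>0$ and $\alpha\ne1$. Put $\Lambda=\sum_zh_z^{1/(1-\alpha)}$ and $p_*(z)=h_z^{1/(1-\alpha)}/\Lambda$. Then $\Lambda^{1-\alpha}$ bounds $H_\alpha(X|Z)$ from above for $\alpha<1$ and from below for $\alpha>1$. This value is attained at the spectrum $\lambda$ if and only if $p_*\prec\lambda$.

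(b) Let $Z_1,\dots,Z_N$ have arbitrary degeneracies, and put $M=k_1\cdots k_N$. At every admissible purity up to $8d/[9(d+M)]$, some state has the same joint distribution of all outcomes as $\pen/d$.
\end{prop}

{\bf Proof.} In (a), the possible distributions of $Z$ are exactly those with $p\prec\lambda$. The function $\sum_zp(z)^\alpha h_z$ is concave for $\alpha<1$ and convex for $\alpha>1$, while $\hw_\alpha$ is linear in $p$. The extrema in Eqs. (\ref{c1})--(\ref{c3}) thus occur at permutations of $\lambda$. The rearrangement inequality selects the stated ones.

Further, we can write
\[
H_\alpha(X|Z)=\Lambda^{1-\alpha}\sum_zp_*(z)\left(\frac{p(z)}{p_*(z)}\right)^{\!\alpha}.
\]
Jensen's inequality gives the remaining bound, with equality only for $p=p_*$.

In (b), the probability of a record $(z_1,\dots,z_N)$ is the mean value of
\[
P^{(1)}_{z_1}\cdots P^{(N)}_{z_N}\cdots P^{(1)}_{z_1}\,.
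\]
These $M$ operators commute with all $P^{(1)}_z$. Apply Proposition \ref{pr1} with $\omega=\pen/d$, and mix the resulting state with $\pen/d$ to reach the smaller purities. $\square$

For a qubit, $h_1=h_2$ and $p_*$ is uniform. Part (a) then gives the second-scenario bounds of Ref. \cite{rast15}.

Part (b) extends the link with mutual unbiasedness noted there. Let $Z$ and $X$ be complementary in the sense that $\Tr(P_zQ_x)=d/(k_1k_2)$ for all outcomes; cf. Ref. \cite{petz07}. The state $\pen/d$ then has a uniform joint distribution. Hence $\hw_\alpha(X|Z)$ reaches its largest possible value $\ln_\alpha(k_2)$ at every purity up to $8d/[9(d+k_1k_2)]$.

\section{Conclusion}\label{sec7}

We have examined how the fixed-purity relations for two qubit measurements extend to arbitrary sequences of projective measurements. The least total entropy is always found at a state commuting with the first observable. The absolute maximum, in contrast, is guaranteed only below a dimension-free purity threshold. For equal ranks and ordinary Tsallis entropies, the threshold is asymptotic to $8/(9\sqrt{2N})$. For arbitrary ranks and rank-weighted entropies, it is asymptotic to $8/(9N)$. The lower estimates on both thresholds come from Proposition \ref{pr1}, which applies to any linear conditions on a density matrix.

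Some questions remain open. We have not found the thresholds exactly at finite $N$; for two measurements, our estimates give $11/24\le\Gamma_2\le5/8$. Above the threshold, we have shown that nontrivial certainty relations occur, but we have not computed their optimal form. It would also be useful to know whether $8/9$ is the asymptotically optimal constant for $L$ bases measured on separate copies.

\begin{thebibliography}{99}

\bibitem{maass} H. Maassen and J. B. M. Uffink, Phys. Rev. Lett. {\bf 60}, 1103 (1988).

\bibitem{cbtw17} P. J. Coles, M. Berta, M. Tomamichel, and S. Wehner, Rev. Mod. Phys. {\bf 89}, 015002 (2017).

\bibitem{srin03} M. D. Srinivas, Pramana {\bf 60}, 1137 (2003); arXiv:quant-ph/0209019.

\bibitem{bfs14} K. Baek, T. Farrow, and W. Son, Phys. Rev. A {\bf 89}, 032108 (2014).

\bibitem{zzy15} J. Zhang, Y. Zhang, and C.-S. Yu, arXiv:1411.7448.

\bibitem{bs16} K. Baek and W. Son, arXiv:1801.00897.

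\bibitem{rast16} A. E. Rastegin, arXiv:1604.08682.

\bibitem{rast15} A. E. Rastegin, \emph{Uncertainty and certainty relations for successive projective measurements of a qubit in terms of Tsallis' entropies}, arXiv:1502.07918.

\bibitem{sr95} J. S\'anchez-Ruiz, Phys. Lett. A {\bf 201}, 125 (1995).

\bibitem{kjr14} K. Korzekwa, D. Jennings, and T. Rudolph, Phys. Rev. A {\bf 89}, 052108 (2014).

\bibitem{iw15} M. Idel and M. M. Wolf, Linear Algebra Appl. {\bf 471}, 76 (2015).

\bibitem{kljr14} K. Korzekwa, M. Lostaglio, D. Jennings, and T. Rudolph, arXiv:1402.1143.

\bibitem{prcpz15} Z. Pucha{\l}a, {\L}. Rudnicki, K. Chabuda, M. Paraniak, and K. \.{Z}yczkowski, arXiv:1506.07709.

\bibitem{prkz18} Z. Pucha{\l}a, {\L}. Rudnicki, A. Krawiec, and K. \.{Z}yczkowski, J. Phys. A {\bf 51}, 175306 (2018).

\bibitem{rs24} A. F. Rotundo and R. Schwonnek, Phys. Rev. Research {\bf 6}, 033043 (2024).

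\bibitem{barv95} A. I. Barvinok, Discrete Comput. Geom. {\bf 13}, 189 (1995).

\bibitem{pataki98} G. Pataki, Math. Oper. Res. {\bf 23}, 339 (1998).

\bibitem{tsallis} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).

\bibitem{moa11} A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, New York, 2011).

\bibitem{massey} J. L. Massey, in \emph{Proc. IEEE Int. Symp. Information Theory} (1994), p. 204.

\bibitem{rioul} O. Rioul, \emph{Variations on a theme by Massey}, arXiv:2102.04200.

\bibitem{sda19} D. \v{S}afr\'anek, J. M. Deutsch, and A. Aguirre, Phys. Rev. A {\bf 99}, 010101 (2019).

\bibitem{bm03} S. Burer and R. D. C. Monteiro, Math. Program. {\bf 95}, 329 (2003).

\bibitem{mmmo17} S. Mei, T. Misiakiewicz, A. Montanari, and R. I. Oliveira, in \emph{Proc. Conference on Learning Theory} (2017).

\bibitem{bvb20} N. Boumal, V. Voroninski, and A. S. Bandeira, Commun. Pure Appl. Math. {\bf 73}, 581 (2020).

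\bibitem{sf06} S. Furuichi, J. Math. Phys. {\bf 47}, 023302 (2006).

\bibitem{petz07} D. Petz, \emph{Complementarity in quantum systems}, arXiv:quant-ph/0610189.

\end{thebibliography}

\end{document}
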